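\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\fps}{\mathcal{F}_{\textup{ps}}}
\newcommand{\finf}{\mathcal{F}_{\textup{inf}}}
\newcommand{\fpud}{\mathcal{F}_{\textup{pud}}}
\newcommand{\fpubd}{\mathcal{F}_{\textup{pubd}}}
\DeclareMathOperator{\cl}{cl}

\title{Return time sets and Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countably infinite group with identity $e$. Li, Liang and Yang proved that $F\subset G$ is quasi-central exactly when $F\cup\{e\}$ contains a return time set of a piecewise syndetic recurrent point, and they obtained the analogous result for a class of Furstenberg families. We give a short proof of their theorem in its full generality. In place of their inductive construction, we show that if $F$ belongs to an idempotent ultrafilter $p$ contained in the family, then the indicator function of a generic subset of $\{g\in F\cup\{e\}\colon g^{-1}F\in p\}$ has the required recurrence. The same argument covers the iterates of a single continuous map.
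\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a countably infinite cancellative monoid with identity $e$. The cases of interest are groups and the additive monoid $\bbn_0$ of non-negative integers. A \emph{$G$-system} $(X,G)$ consists of a compact Hausdorff space $X$ and an action of $G$ on $X$ by continuous maps, with $e$ acting as the identity. The \emph{return time set} of $x\in X$ to $U\subset X$ is
\[
N(x,U)=\{g\in G\colon gx\in U\}.
\]
Given a family $\calf$ of subsets of $G$, the point $x$ is \emph{$\calf$-recurrent} if $N(x,U)\in\calf$ for all neighborhoods $U$ of $x$. Neighborhoods are taken to be open.

For $G=\bbn_0$, Furstenberg \cite[Theorem 2.17]{F81} described the return time sets of recurrent points in terms of IP-sets. Li, Liang and Yang found that for piecewise syndetic recurrence this role is played by the quasi-central sets of Hindman, Maleki and Strauss \cite{HMS96}.

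\begin{thm}[{\cite[Theorem 1.2 and Example 5.9]{LLY}}]\label{thm:qc}
A set $F\subset G$ is quasi-central if and only if $N(x,U)\subset F\cup\{e\}$ for some piecewise syndetic recurrent point $x$ of a $G$-system and some neighborhood $U$ of $x$. The system can be chosen metrizable.
\end{thm}

Their main theorem is the following generalization. The properties (P1) and (P2) are recalled in Section~\ref{sec:subsets}, and the hull $h(\calf)$ and essential $\calf$-sets in Section~\ref{sec:general}.

\begin{thm}[{\cite[Theorem 5.7]{LLY}}]\label{thm:main}
Suppose that a Furstenberg family $\calf$ on $G$ has the Ramsey property and satisfies \textup{(P1)} and \textup{(P2)}, and that $h(\calf)$ is a nonempty closed subsemigroup of $\beta G$.
\begin{enumerate}
\item If $x$ is an $\calf$-recurrent point of a $G$-system and $U$ is a neighborhood of $x$, then $N(x,U)$ is an essential $\calf$-set.
\item If $F$ is an essential $\calf$-set, then $N(x,U)\subset F\cup\{e\}$ for some $\calf$-recurrent point $x$ of a metrizable $G$-system and some neighborhood $U$ of $x$.
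\end{enumerate}
\end{thm}

The difficulty lies in (2). In \cite{LLY} it is proved for groups. A combinatorial description of essential $\calf$-sets from \cite{L12} reduces it to \cite[Theorem 4.4]{LLY}, where a point of $\{0,1\}^G$ is built by an induction with twenty hypotheses. A second induction, with twelve hypotheses, gives Theorem~\ref{thm:qc} for $\bbn_0$. We replace both by the next result, which says that a typical point with the permitted support already works.

\begin{thm}\label{thm:generic}
Let $\calf$ be a Furstenberg family on $G$ satisfying \textup{(P1)} and \textup{(P2)}, and let $B\subset G$ be such that
\begin{equation}\label{eq:star}
\{g\in G\colon Kg\subset B\}\in\calf\quad\text{for every finite }K\subset B.\tag{$*$}
\end{equation}
Then a residual set of points of the compact space
\[
Y_B=\{y\in\{0,1\}^G\colon y(g)=0\text{ for all }g\notin B\}
\]
are $\calf$-recurrent in the Bernoulli shift.
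\end{thm}

A recurrent point has to repeat its own patterns, and in a construction these become known only as the point is built. We ask instead that the point repeat \emph{every} finite pattern supported in $B$. This is a countable list of requirements fixed in advance. Each holds on a residual set, so they can be checked one at a time, and copies of different patterns never have to be kept apart.

Several related constructions are known. Oprocha and Zhang \cite{OZ13} realized central subsets of $\bbn_0$ by piecewise syndetic recurrent points. Wu \cite[Lemma 3.1]{W26} recently did this with control of the entropy, by copying initial words recursively onto disjoint intervals chosen beforehand. For the family of syndetic sets, condition \eqref{eq:star} is due to Glasscock and Le \cite{GL24}, who used it to characterize return time sets of minimal points; Li and Yang \cite{LY26} extended this to countable groups. That family fails (P1), and we do not reprove those results.

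We take from \cite{LLY} the idea of applying (P2) and then (P1) to find places where a pattern can be written. The category argument is modelled on the proof of the Birkhoff transitivity theorem (see \cite{BG18} for a version with Furstenberg families), although here the space $Y_B$ need not be invariant. The two ultrafilter arguments in Section~\ref{sec:general} are standard, and we give them in full. Beyond the basic properties of $\beta G$, the proof of Theorem~\ref{thm:main} quotes only the Baire category theorem and the Ellis--Numakura theorem.

Section~\ref{sec:subsets} concerns the properties (P1) and (P2). We prove Theorem~\ref{thm:generic} in Section~\ref{sec:shift}, and Theorems~\ref{thm:main} and~\ref{thm:qc} in Section~\ref{sec:general}. Section~\ref{sec:product} recovers the application to product recurrence.

\section{Subsets in a countable cancellative monoid}\label{sec:subsets}

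For $g\in G$ and $A\subset G$, write $g^{-1}A=\{h\in G\colon gh\in A\}$. A \emph{Furstenberg family} is a nonempty collection $\calf$ of nonempty subsets of $G$ that is closed under taking supersets. It has the \emph{Ramsey property} if $A\cup A'\in\calf$ implies $A\in\calf$ or $A'\in\calf$. The two properties introduced in \cite{LLY} are as follows.
\begin{enumerate}
\item[(P1)] Every $A\in\calf$ contains pairwise disjoint nonempty finite sets $A_1,A_2,\dotsc$ such that the union of any infinitely many of them lies in $\calf$.
\item[(P2)] For every nonempty finite $K\subset G$, every $A\in\calf$ contains some $A'\in\calf$ such that the sets $Kg$, $g\in A'\cup\{e\}$, are pairwise disjoint.
\end{enumerate}

A set is \emph{thick} if it contains a translate $Kg$ of every finite $K\subset G$, and \emph{syndetic} if it meets all translates $Kg$ of some finite $K\subset G$. The intersection of a thick set and a syndetic set is \emph{piecewise syndetic}, and $\fps$ denotes the family of such sets.

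The two lemmas below serve only to check the hypotheses for particular families. The proofs of Theorems~\ref{thm:main} and~\ref{thm:generic} do not use them. The first was proved for shift-invariant families in \cite[Proposition 3.3]{LLY}, and it shows that (P2) can be omitted from Theorem~\ref{thm:main}. The second follows \cite[Lemmas 3.2 and 3.4]{LLY}.

\begin{lem}\label{lem:P2}
The Ramsey property and \textup{(P1)} together imply \textup{(P2)}.
\end{lem}

\begin{proof}
Join distinct $g,h\in G$ by an edge when $Kg\cap Kh\neq\emptyset$. Given $g\in G$ and $k,k'\in K$, at most one $h$ satisfies $kg=k'h$. So all degrees are at most $|K|^2$, and the greedy algorithm colors the graph properly with $|K|^2+1$ colors. Remove $e$ and its neighbors from $A\in\calf$. As (P1) excludes finite sets from $\calf$, the Ramsey property shows that what remains is in $\calf$, and then that it has a monochromatic subset $A'\in\calf$. This set is as required.
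\end{proof}

\begin{lem}\label{lem:P1}
The family $\fps$ satisfies \textup{(P1)}.
\end{lem}

\begin{proof}
Let $A=S\cap T$ with $S$ syndetic and $T$ thick. Exhaust $G$ by finite sets $K_1\subset K_2\subset\dotsb$ such that every $K_1g$ meets $S$. For each $n$ and each finite $H\subset G$, some $K_nHg$ lies in $T$, and $|Hg|=|H|$. Hence $K_nt\subset T$ for infinitely many $t$. On the other hand, $K_nt$ meets a given finite set for only finitely many $t$. We can therefore choose pairwise disjoint sets $K_nt_n\subset T$. Any infinitely many of them have a thick union, so the sets $A_n=S\cap K_nt_n$ witness (P1).
\end{proof}

\section{Return time sets in the Bernoulli shift}\label{sec:shift}

The \emph{Bernoulli shift} is the compact metrizable space $\{0,1\}^G$ with the action $(gy)(t)=y(tg)$. The \emph{cylinders} $[u]=\{y\colon y|_K=u\}$, where $K\subset G$ is nonempty and finite and $u\in\{0,1\}^K$, form a countable base. Put $[1]=\{y\colon y(e)=1\}$, so that $N(y,[1])=\{g\colon y(g)=1\}$.

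\begin{proof}[Proof of Theorem~\ref{thm:generic}]
It suffices to show that for each cylinder $[u]$ meeting $Y_B$, the set
\[
R_u=\{y\in Y_B\colon N(y,[u])\in\calf\}
\]
is residual in $Y_B$. Indeed, there are countably many such cylinders, and a point $y$ lying in all the sets $R_u$ is $\calf$-recurrent, because every cylinder containing $y$ meets $Y_B$.

Fix such a $u\in\{0,1\}^K$, and note that $u$ vanishes outside $K\cap B$. By \eqref{eq:star} and (P2), there is $A\in\calf$ such that $(K\cap B)A\subset B$ and the sets $Kg$, $g\in A$, are pairwise disjoint. Take finite sets $A_n\subset A$ as in (P1), and consider the open subsets
\[
O_n=\{y\in Y_B\colon A_n\subset N(y,[u])\}
\]
of $Y_B$. By (P1), $R_u$ contains $\bigcap_{m}\bigcup_{n\geq m}O_n$, so we need only check that each $\bigcup_{n\geq m}O_n$ is dense in $Y_B$.

Given $y\in Y_B$, write the pattern $u$ over $y$ at each position in $A_n$:
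\[
y_n(t)=\begin{cases}
u(k), & t=kg\text{ with }k\in K,\ g\in A_n;\\
y(t), & t\notin KA_n.
\end{cases}
\]
This is well defined, since $(k,g)\mapsto kg$ is injective on $K\times A$. Every new $1$ lies in $(K\cap B)A\subset B$, so $y_n\in Y_B$, and hence $y_n\in O_n$. The sets $KA_n$ are pairwise disjoint, so each coordinate of $y$ is changed for at most one $n$. Thus $y_n\to y$, which proves density.
\end{proof}

If $e\in B$, then $Y_B\cap[1]$ is a nonempty open subset of $Y_B$. The Baire category theorem therefore gives the following.

\begin{coro}\label{cor:point}
Let $\calf$ satisfy \textup{(P1)} and \textup{(P2)}. If $B$ contains $e$ and satisfies \eqref{eq:star}, then there is an $\calf$-recurrent point $y\in[1]$ with $N(y,[1])\subset B$.
\end{coro}

This also yields the combinatorial characterization in \cite{LLY}, which does not assume the Ramsey property. It is not needed later.

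\begin{coro}[{\cite[Theorem 4.4]{LLY}}]
Let $\calf$ satisfy \textup{(P1)} and \textup{(P2)}, and let $e\in F\subset G$. The following are equivalent:
\begin{enumerate}
\item $N(x,U)\subset F$ for some $\calf$-recurrent point $x$ of a metrizable $G$-system and some neighborhood $U$ of $x$;
\item there are sets $F\supset F_1\supset F_2\supset\dotsb$ in $\calf$ such that, whenever $f\in F_n$, we have $fF_m\subset F_n$ for some $m$.
\end{enumerate}
\end{coro}

\begin{proof}
(1)$\Rightarrow$(2). Take a neighborhood base $U\supset U_1\supset U_2\supset\dotsb$ at $x$, and put $F_n=N(x,U_n)$. If $fx\in U_n$, then $fU_m\subset U_n$ for some $m$, and so $fF_m\subset F_n$.

(2)$\Rightarrow$(1). Put $B=F_1\cup\{e\}$. If $K\subset B$ is finite, then $KF_m\subset B$ for large $m$. So \eqref{eq:star} holds and Corollary~\ref{cor:point} applies.
\end{proof}

\section{Return time sets for general \texorpdfstring{$G$}{G}-systems}\label{sec:general}

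We recall some basic facts from \cite{HS12}. The space $\beta G$ of ultrafilters on $G$ is a compact Hausdorff right topological semigroup, in which
\[
A\in pq\iff\{g\in G\colon g^{-1}A\in q\}\in p.
\]
It has a smallest ideal $K(\beta G)$. By the Ellis--Numakura theorem \cite[Theorem 2.5]{HS12}, every nonempty closed subsemigroup contains an idempotent. For a point $x$ of a $G$-system and $p\in\beta G$, let $px$ be the unique point such that $N(x,U)\in p$ for all neighborhoods $U$ of $px$. The map $p\mapsto px$ is continuous, and $(pq)x=p(qx)$.

The \emph{hull} of a family $\calf$ is the closed set $h(\calf)=\{p\in\beta G\colon p\subset\calf\}$. An \emph{essential $\calf$-set} is a member of an idempotent in $h(\calf)$, and a \emph{quasi-central set} is a member of an idempotent in $\cl K(\beta G)$. The next lemma is well known; compare \cite[Theorem 4.4]{L12}.

\begin{lem}\label{lem:fix}
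If $\calf$ has the Ramsey property and $x$ is $\calf$-recurrent, then $qx=x$ for some $q\in h(\calf)$.
\end{lem}

\begin{proof}
By the Ramsey property, no member of $\calf$ is covered by finitely many sets outside $\calf$. Hence the sets $N(x,U)$, for $U$ a neighborhood of $x$, together with the sets $G\setminus A$, for $A\notin\calf$, have the finite intersection property. Any ultrafilter $q$ containing them all satisfies $qx=x$ and $q\subset\calf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The set $\{q\in h(\calf)\colon qx=x\}$ is a closed subsemigroup, and it is nonempty by Lemma~\ref{lem:fix}. So it contains an idempotent $p$, and $N(x,U)\in p$.

(2) Let $p\in h(\calf)$ be an idempotent with $F\in p$. As in the Galvin--Glazer argument (see \cite[Lemma 4.14]{HS12}), put
\[
B=\{g\in F\cup\{e\}\colon g^{-1}F\in p\}.
\]
Then $e\in B$. For $b\in B$ we have $b^{-1}F\in p=pp$, and therefore
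\[
b^{-1}B\supset b^{-1}F\cap\{g\in G\colon (bg)^{-1}F\in p\}\in p.
\]
It follows that $\{g\colon Kg\subset B\}=\bigcap_{b\in K}b^{-1}B\in p\subset\calf$ for every finite $K\subset B$. By Corollary~\ref{cor:point}, some $\calf$-recurrent point $x\in[1]$ has $N(x,[1])\subset B\subset F\cup\{e\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qc}]
A set is piecewise syndetic if and only if it belongs to some element of $K(\beta G)$ \cite[Theorems 4.40 and 4.49]{HS12}. Thus $\fps$ has the Ramsey property and $h(\fps)=\cl K(\beta G)$, which is an ideal \cite[Theorem 4.44]{HS12}. By Lemmas~\ref{lem:P2} and~\ref{lem:P1}, Theorem~\ref{thm:main} applies to $\fps$. Finally, $\{e\}\notin\fps$, so $F$ is quasi-central whenever $F\cup\{e\}$ is.
\end{proof}

The other families treated in \cite{LLY} are checked just as quickly.

\begin{exam}\label{ex:density}
Let $G$ be a group. Suppose that $\calf$ has the Ramsey property and is \emph{left shift-invariant}, that is, $gA\in\calf$ for all $g\in G$ and $A\in\calf$. Then $h(\calf)$ is nonempty, by Lemma~\ref{lem:fix} for the one-point system. It is a left ideal: if $q\subset\calf$ and $A\in pq$, then $g^{-1}A\in\calf$ for some $g$, so $A\in\calf$. In view of Lemma~\ref{lem:P2}, Theorem~\ref{thm:main} applies as soon as (P1) holds.

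For the family $\finf$ of infinite sets, take the $A_n$ to be distinct singletons. Next let $\{\Phi_n\}$ be a left F{\o}lner sequence, and let $\fpud$ consist of the sets $A$ with $\limsup_n|A\cap\Phi_n|/|\Phi_n|>0$. Suppose this upper limit exceeds $\delta>0$. Since $|\Phi_n|\to\infty$, there are $n_1<n_2<\dotsb$ such that
\[
A_i=(A\cap\Phi_{n_i})\setminus\bigcup_{j<i}\Phi_{n_j}
\]
has more than $\delta|\Phi_{n_i}|$ elements for every $i$. This proves (P1) for $\fpud$. It follows for the family $\fpubd$ of sets of positive upper Banach density, which is the union of the families $\fpud$ over all F{\o}lner sequences. All three families are left shift-invariant and have the Ramsey property.
\end{exam}

\section{An application to product recurrence}\label{sec:product}

Let $G$ be a group. A \emph{$\beta G$-action} on a compact Hausdorff space is a map $(p,x)\mapsto px$ that is continuous in $p$ and satisfies $(pq)x=p(qx)$. Every $G$-system carries one. By continuity, we still have $N(x,U)\in p$ for each neighborhood $U$ of $px$.

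A point $x$ is \emph{distal} if $px\neq py$ for all $p\in\beta G$ and all $y\in(\beta G)x\setminus\{x\}$. Auslander and Furstenberg \cite[Theorem 1]{AF94} showed that a distal point is fixed by every idempotent, and that a point fixed by all idempotents of one minimal left ideal is distal. For $S\subset\beta G$, a point is \emph{$S$-recurrent} if some element of $S$ fixes it, and \emph{recurrent} if this holds for $S=\beta G\setminus G$.

For $\calf=\fps$ the following is \cite[Theorem 6.9]{LLY}, whose deduction we adapt.

\begin{coro}\label{cor:product}
Let $\calf$ be a left shift-invariant family with the Ramsey property and \textup{(P1)}, and let $S$ be a closed subsemigroup with $h(\calf)\subset S\subset\beta G\setminus G$. For a point $x$ of a $\beta G$-action, the following are equivalent:
\begin{enumerate}
\item $x$ is distal;
\item $(x,y)$ is $S$-recurrent for every $S$-recurrent point $y$ of every $\beta G$-action;
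\item $(x,y)$ is recurrent for every such $y$.
\end{enumerate}
\end{coro}

\begin{proof}
(1)$\Rightarrow$(2). The closed subsemigroup $\{q\in S\colon qy=y\}$ contains an idempotent, which also fixes $x$.

(2)$\Rightarrow$(3). This holds because $S\subset\beta G\setminus G$.

(3)$\Rightarrow$(1). Suppose that $x$ is not distal. The left ideal $h(\calf)$ contains a minimal left ideal, and hence an idempotent $p$ with $px\neq x$. Take disjoint neighborhoods $U$ of $x$ and $W$ of $px$. Then $N(x,W)\in p$, so Theorem~\ref{thm:main} provides an $\calf$-recurrent point $y$ of a $G$-system and a neighborhood $V$ of $y$ with $N(y,V)\subset N(x,W)\cup\{e\}$. By Lemma~\ref{lem:fix}, $y$ is $S$-recurrent. But $N(x,U)\cap N(y,V)\subset\{e\}$, so $(x,y)$ is not recurrent.
\end{proof}

\begin{rem}
Let $G$ be amenable, and take $\calf=\fpud$ and $S=h(\fpud)$. The proof shows that a point $x$ of a $G$-system is distal if and only if $(x,y)$ is recurrent for every $\fpud$-recurrent point $y$ of every $G$-system. So the question at the end of \cite{LLY} has an affirmative answer.
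\end{rem}

\end{document}
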